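\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Uq}{\mathrm{U}_q}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
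\newcommand{\cX}{\mathcal{X}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks[1]

\begin{document}

\title{The second fundamental theorem and all higher syzygies for the quantum queer superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang and Wang found generators for the $\Uq(\fq_n)$-invariants in a quantization $\mathcal{O}_{r,s}$ of $\mathrm{Sym}(V^{\oplus r}\oplus V^{*\oplus s})$, where $V=\mathbb{C}^{n|n}$. We determine the relations among these generators and every further term of the minimal free resolution of the invariant superalgebra, for all $n,r,s$. The syzygies are indexed by strict partitions, and their multiplicities are coefficients of Gaussian polynomials. This is a queer analog of the Lascoux resolution, and it appears to be new already for $q=1$. The proof computes all decomposition numbers of the quantum isomeric supercategory, and hence of the quantum walled Brauer--Clifford superalgebras. It also gives the syzygies of every equivariant ideal in the quantum coordinate superalgebra of queer matrices.
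\bigskip

\noindent\textit{MSC(2020):} 17B37, 16T20, 13D02, 16S37.
\bigskip

\noindent\textit{Keywords:} Quantum queer superalgebra; Invariant theory; Syzygies; Decomposition numbers.
\end{abstract}

\section{Introduction}

An algebra of invariants is described in stages. The first fundamental theorem (FFT) lists generators, and the second fundamental theorem (SFT) lists relations. One then asks for the relations among the relations, and so on. All these stages are recorded by a minimal free resolution. For $\mathrm{GL}_n$ acting on $\mathrm{Sym}(V^{\oplus r}\oplus V^{*\oplus s})$, the relations are the minors of size $n+1$ of an $r\times s$ matrix, and the resolution in characteristic zero is due to Lascoux \cite{Las78}. For general linear supergroups, the ideal of minors is replaced by an ideal attached to a rectangular partition. The syzygies of rectangular ideals were computed by Raicu and Weyman \cite{RW17}. Quantum versions of the fundamental theorems in type $A$ can be found in \cite{LZZ11,Zhang20}.

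Less is known for the queer series. The two fundamental theorems for the Lie superalgebra $\fq_n$ go back to Sergeev \cite{Ser01}. The ideal of relations, now called an isomeric determinantal ideal, was studied in \cite{NSS,LS}, but we know of no computation of its higher syzygies. For Olshanski's quantum queer superalgebra $\Uq(\fq_n)$ \cite{Ols92}, Chang and Wang \cite{CW22} constructed a quantization $\mathcal{O}_{r,s}$ of the symmetric superalgebra and proved the FFT; see \cite{CW23} for an extension. They showed that their generators $x_{i\alpha}$ satisfy a quadratic matrix relation, and they postponed the SFT.

This paper determines the whole chain of syzygies. Let $\sP_{r,s}$ be the superalgebra defined by that quadratic relation. It takes the place of the polynomial ring on the generators, and it is the opposite of the quantum coordinate superalgebra
$$\sA_{r,s}=\bigoplus_{\lambda}\mathsf{L}_r^*(\lambda)\circledast\mathsf{L}_s(\lambda),$$
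where $\lambda$ runs over the strict partitions of length $\ell(\lambda)\leqslant\min(r,s)$. The SFT (Theorem~\ref{thm:SFT}) says that the remaining relations are generated by the summand with $\lambda=(n+1,n,\ldots,1)$. Our main result (Theorem~\ref{thm:main}) says that, for every $i\geqslant1$, the generators of the $i$-th term of the minimal free resolution of $(\mathcal{O}_{r,s})^{\Uq(\fq_n)}$ over $\sP_{r,s}$ have the character of
\begin{equation}\label{eq:intro}
\bigoplus_{n<\ell(\lambda)\leqslant\min(r,s)}\big(\mathsf{L}_r^*(\lambda)\circledast\mathsf{L}_s(\lambda)\big)^{\oplus m_i(\lambda)}.
\end{equation}
Here $m_i(\lambda)$ is the number of partitions of $|\lambda|-\binom{n+2}{2}-i+1$ that fit in an $n\times(\ell(\lambda)-n-1)$ rectangle. The formula holds when $q$ is an indeterminate and also when $q=1$. The same $\lambda$ can occur in consecutive terms of the resolution. Thus \eqref{eq:intro} cannot be read off from an Euler characteristic, and semicontinuity alone does not deduce the quantum case from the classical one.

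The proof uses the representations of Savage's quantum isomeric supercategory $\cQ$ \cite{Sav22}. We show that the dual of the Koszul complex of $\sA_{r,s}$ comes from a resolution of the trivial $\cQ$-module by standard modules. We then find the composition factors of all standard modules (Theorem~\ref{thm:dec}). This is our second main result. It gives the decomposition numbers of the quantum walled Brauer--Clifford superalgebras of \cite{BGJKW16}. Finally, we decide which composition factors survive under each component of the differential. The outcome is a formula for the syzygies of every equivariant ideal of $\sA_{r,s}$ (Theorem~\ref{thm:ideals}), from which \eqref{eq:intro} follows.

Several of the ideas have precedents. For ordinary matrices, the linear strands of determinantal resolutions carry an action of $\mathfrak{gl}_{m|n}$ \cite{AW97,Sam14}. Raicu and Weyman \cite{RW19} and Huang \cite{Huang} used complexes of Kac modules to study the syzygies of $\mathrm{GL}$-invariant ideals. We follow their strategy, with $\cQ$ in place of $\mathfrak{gl}_{m|n}$. Simplicial cohomology enters as it does in Hochster's formula and its equivariant form \cite{MR22}. The link between Koszulity and resolutions by standard modules appears in \cite{Zhou}. Our induction by translation functors is modeled on \cite{CD11,BS12}, and similar combinatorics governs finite-dimensional $\fq_n$-supermodules \cite{PS97,Bru04}. Two phenomena are particular to type $Q$. There is an extra homomorphism attached to parts equal to $1$ (Lemma~\ref{lem:wall}), and a component of the differential may vanish on a composition factor common to its source and target (Lemma~\ref{lem:rays}).

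In Section~\ref{sec:koszul} we describe the Koszul complex of $\sA_{r,s}$ through Hecke--Clifford superalgebras. Section~\ref{sec:Q} turns it into a complex of $\cQ$-modules, and Section~\ref{sec:dec} computes the decomposition numbers. The SFT and the higher syzygies are obtained in Section~\ref{sec:SFT}.

\section{Quantum coordinate superalgebras and their Koszul complexes}\label{sec:koszul}

Put $\mathfrak{o}=\mathbb{C}[[h]]$, $q=1+h$ and $\xi=q-q^{-1}$. We work over the field $\kk=\mathbb{C}((h))\supset\mathbb{C}(q)$. This extension of scalars does not change the dimensions we are going to compute. The \emph{classical case} is $\kk=\mathbb{C}$, $q=1$. Sections~\ref{sec:koszul}--\ref{sec:dec} and Theorem~\ref{thm:ideals} apply to both cases. Simple supermodules are labeled and counted up to parity shift, and a ``copy'' of a supermodule may be its parity shift.

Let $V_n$ have the basis $v_i$, $i\in I_{n|n}=\{\pm1,\ldots,\pm n\}$, where the parity $|i|$ of $v_i$ is odd exactly when $i<0$. Set
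\begin{align*}
S&=\sum_{i,j}q^{(-1)^{|j|}(\delta_{ij}+\delta_{i,-j})}E_{ii}\otimes E_{jj}+\xi\sum_{i<j}(-1)^{|i|}(E_{ji}+E_{-j,-i})\otimes E_{ij},\\
J&=\sum_i(-1)^{|i|}E_{-i,i},
\end{align*}
and let $\check S$ be $S$ followed by the super flip. The superalgebra $\sA=\sA_{r,s}$ has generators $t_{i\alpha}$ of degree $1$ and parity $|i|+|\alpha|$, for $i\in I_{r|r}$ and $\alpha\in I_{s|s}$. Its relations are
\begin{equation}\label{eq:FRT}
t_{i\alpha}=t_{-i,-\alpha},\qquad S^{12}T^{1}T^{2}=T^{2}T^{1}S^{12},
\end{equation}
where $T=\sum E_{i\alpha}\otimes t_{i\alpha}$ and superscripts indicate the matrix factors. By the Howe duality of \cite{CW20}, $\sA$ is the direct sum of the irreducible $\Uq(\fq_r)\otimes\Uq(\fq_s)$-supermodules
$$\sA_\mu=\mathsf{L}_r^*(\mu)\circledast\mathsf{L}_s(\mu),\qquad\mu\in\mathrm{SP}.$$
Here $\mathrm{SP}$ is the set of strict partitions, and $\sA_\mu=0$ if $\ell(\mu)>\min(r,s)$.

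We give $v_{\pm i}\in V_r$ the weight $y_i$ and $v_{\pm\alpha}\in V_s$ the weight $z_\alpha$. The generators $t_{\pm i,\pm\alpha}$ have weight $y_iz_\alpha$. A dual space is given the same weights as the original space. The character $\ch$ records total dimensions of weight spaces. In terms of Schur $Q$-functions,
$$\omega_\mu:=\ch\sA_\mu=2^{-\ell(\mu)}Q_\mu(y)Q_\mu(z),\qquad \Omega:=\ch\sA=\prod_{i,\alpha}\frac{1+y_iz_\alpha}{1-y_iz_\alpha}.$$

The Hecke--Clifford superalgebra $H_d$ has even generators $g_1,\ldots,g_{d-1}$ and odd generators $c_1,\ldots,c_d$. The $g_i$ satisfy the braid relations, distinct $c_j$ anticommute, and
$$g_i^2=\xi g_i+1,\quad c_j^2=-1,\quad g_ic_i=c_{i+1}g_i,\quad g_ic_j=c_jg_i\ \ (j\neq i,i+1).$$
It acts on $V_n^{\otimes d}$ through $\check S$ and $J$ \cite{Ols92}. Let $C_d$ be the subalgebra generated by the $c_j$. For an $(H_a,H_b)$-superbimodule $M$, put
$$\Gamma_{r,s}(M)=(V_r^{\otimes a})^*\otimes_{H_a}M\otimes_{H_b}V_s^{\otimes b}.$$
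Exchanging $V_r$ and $V_s$ defines $\Gamma_{s,r}$.

Over $\mathfrak{o}$, the superalgebra $H_d$ is a free deformation of the semisimple Sergeev superalgebra, so it is a trivial deformation. Hence the following standard consequences of Sergeev duality \cite[Chapter~3]{ChW12} hold over $\kk$.

\begin{itemize}
\item[(H1)] $H_d$ is split semisimple. Its primitive even central idempotents $e_\mu$ are indexed by the strict partitions of $d$, and $e_\mu V_n^{\otimes d}\neq0$ if and only if $\ell(\mu)\leqslant n$.

\item[(H2)] The simple $(H_a,H_b)$-superbimodules $\sD(\mu,\mu')$ are indexed by strict partitions $\mu$ of $a$ and $\mu'$ of $b$, and
$$\ch\Gamma_{r,s}\sD(\mu,\mu')=2^{-\lfloor(\ell(\mu)+\ell(\mu'))/2\rfloor}Q_\mu(y)Q_{\mu'}(z).$$
In particular, for large $r,s$, the multiplicities in a superbimodule $M$ are determined by $\ch\Gamma_{r,s}M$. The superbimodule $\sD(\mu,\mu)=H_ae_\mu$ has no nonzero odd endomorphism.

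\item[(H3)] Induction (resp.\ restriction) by one strand, on one side of $\sD(\mu,\mu')$, gives the sum over all ways of adding (resp.\ removing) a box on that side. Each term has multiplicity $2$, except that the multiplicity is $1$ if the box has content $0$ and $\ell(\mu)+\ell(\mu')$ is even.
\end{itemize}
We regard a strict partition as the set of its parts. Adding a box of content $c\geqslant1$ replaces a part $c$ by $c+1$, and adding a box of content $0$ adjoins the part $1$. The result is required to be strict. In (H3), the extra strand may be either the first or the last.

Fix $d$, and put $Y=V_r^{\otimes d}$ and $Z=V_s^{\otimes d}$. Let $N=\sA_1^{\otimes d}$, and let $N_i\subset N$ be the kernel of multiplication of the factors $i$ and $i+1$.

\begin{lemma}\label{lem:A}
There is an identification $N=Y^*\otimes_{C_d}Z$ under which $N_i$ is spanned by the elements $ug_i\otimes v-u\otimes g_iv$. Consequently $\sA_\mu=\Gamma_{r,s}(H_{|\mu|}e_\mu)$, and
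\begin{equation}\label{eq:pieri}
\sA_\mu\sA_1=\sA_1\sA_\mu=\bigoplus_{\lambda=\mu+\square}\sA_\lambda.
\end{equation}
Moreover, $\sA$ is a Koszul algebra.
\end{lemma}

\begin{proof}
A homogeneous linear form $f$ on the degree $d$ part of the free algebra on the $t_{i\alpha}$ corresponds to the operator $(1\otimes f)(T^1\cdots T^d):Z\to Y$. The relations \eqref{eq:FRT} say that $T$ commutes with $J$ and that $T^1T^2$ commutes with $\check S$. So $f$ kills the first relation in position $j$ exactly when its operator supercommutes with $c_j$. It kills the second relation in positions $i,i+1$ exactly when its operator commutes with $g_i$. Composing odd operators with the parity operator of $Z$ turns supercommutation into ordinary commutation. Thus $N^*=\Hom_{C_d}(Z,Y)$ in the ungraded sense, and $N_i^\perp$ consists of the maps that commute with $g_i$. Dualizing gives the first claim.

It follows that $\sA_d=Y^*\otimes_{H_d}Z$, and the idempotents $e_\mu$ cut out its isotypic components. For $|\mu|=d-1$, the product $\sA_\mu\sA_1$ is $\Gamma_{r,s}(H_de_\mu H_d)$, and likewise for $\sA_1\sA_\mu$. So \eqref{eq:pieri} follows from (H3).

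In the classical case $\sA$ is free supercommutative, hence Koszul. In general, the formula for $\sA_d$ provides a free $\mathfrak{o}$-form of $\sA$ that reduces to the classical algebra. Semicontinuity in the bar complex gives $\Tor_i^{\sA}(\kk,\kk)_d=0$ for $i\neq d$.
\end{proof}

Put $\sK_d=\bigcap_iN_i$. In degree $d$, the two Koszul complexes of $\sA$ have the terms
\begin{align}
\sA_a\otimes\sK_{d-a}&=\im\Big(\bigcap_{i>a}N_i\to N\Big/\sum_{i<a}N_i\Big),\label{eq:K1}\\
\sK_a\otimes\sA_{d-a}&=\im\Big(\bigcap_{i<a}N_i\to N\Big/\sum_{i>a}N_i\Big).\label{eq:K2}
\end{align}
Their differentials are induced by the identity of $N$. Both complexes are exact for $d>0$, and $I\otimes\sK$ computes $\Tor^{\sA}(I,\kk)$ for any graded right ideal $I$; see \cite[Chapter~2]{PP05}.

There is a version of \eqref{eq:K2} that does not involve $r$ and $s$. For an $(H_a,H_b)$-superbimodule $M$ and an $(H_{a'},H_{b'})$-superbimodule $M'$, define
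$$M\circ M'=H_{a+a'}\otimes_{H_a\otimes H_{a'}}(M\otimes M')\otimes_{H_b\otimes H_{b'}}H_{b+b'}.$$
This product is associative and exact in each variable, and $\ch\Gamma_{r,s}$ is multiplicative for it. With respect to $\circ$, the sum $\bA=\bigoplus_dH_d$ is a quadratic algebra generated by $H_1$. Indeed, $H_1^{\circ d}=H_d\otimes_{C_d}H_d$, and $H_d$ is its quotient by the sub-superbimodules $\mathbf{N}_i$ generated by $g_i\otimes1-1\otimes g_i$. Put $\bK_d=\bigcap_i\mathbf{N}_i$ and $\bK_\mu=\bK_{|\mu|}e_\mu$. Formula \eqref{eq:K2}, with $\mathbf{N}_i$ in place of $N_i$, gives a complex of right $\bA$-modules
\begin{equation}\label{eq:univ}
\cdots\longrightarrow\bK_2\circ\bA\xrightarrow{\ \partial\ }\bK_1\circ\bA\xrightarrow{\ \partial\ }\bA\longrightarrow H_0\longrightarrow0.
\end{equation}

\begin{proposition}\label{prop:dual}
The complex \eqref{eq:univ} is exact and has the following properties.
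\begin{enumerate}
\item[(a)] There are weight-preserving isomorphisms $(\sA_\mu\otimes\sK_k)^*\cong\Gamma_{s,r}(\bK_\mu\circ H_k)$ that carry the transpose of the differential of \eqref{eq:K1} to $\Gamma_{s,r}(\partial)$.
\item[(b)] $\bK_\mu$ is a copy of $\sD(\mu,\mu)$.
\item[(c)] The component $\bK_\lambda\circ\bA\to\bK_\mu\circ\bA$ of $\partial$ is nonzero if and only if $\lambda=\mu+\square$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:A}, the exact functor $\Gamma_{r,s}$ takes \eqref{eq:univ} to \eqref{eq:K2}. In a fixed degree it is faithful for large $r,s$. Hence \eqref{eq:univ} is exact.

Put $\psi_i=(c_i-c_{i+1})g_i+\xi c_{i+1}$. The defining relations imply $g_ic_{i+1}=c_ig_i+\xi(c_{i+1}-c_i)$, and then
$$\psi_ic_j=-c_j\psi_i\ \text{ for all }j,\qquad \psi_i^2=q^2+q^{-2}.$$
So $\iota_i(f)=\psi_if\psi_i^{-1}$ is an involution of $N^*=\Hom_{C_d}(Z,Y)$. Since $c_i-c_{i+1}$ is invertible, its $(+1)$-eigenspace is $N_i^\perp$. Let $N'=Z^*\otimes_{C_d}Y$ and $N'_i$ be the analogs of $N$ and $N_i$ for $\sA_{s,r}$. Then $N'_i$ is the $(-1)$-eigenspace of the involution $\iota'_i(u\otimes v)=u\psi_i^{-1}\otimes\psi_iv$.

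The finite group generated by the $c_j$ acts on $\Hom_\kk(Z,Y)$ by conjugation. Its invariants are $N^*$ and its coinvariants are $N'$. The natural isomorphism $p:N^*\to N'$ intertwines $\iota_i$ with $\iota'_i$.

Let $\sigma$ be the operator $c_1\cdots c_d$ on $Z$, multiplied by the parity operator if $d$ is even. It preserves weights, commutes with all $c_j$, and anticommutes with all $\psi_i$. Hence $f\mapsto p(f\sigma)$ is an isomorphism $N^*\to N'$ that takes $N_i^\perp$ to $N'_i$ for every $i$. It therefore identifies the dual of the complex \eqref{eq:K1} with the complex \eqref{eq:K2} for $\sA_{s,r}$. It also commutes with the action of $e_\mu\in H_a$ on the first $a$ factors of $Y$. This idempotent cuts out $(\sA_\mu\otimes\sK_{d-a})^*$ on one side and $\Gamma_{s,r}(\bK_\mu\circ H_{d-a})$ on the other. This proves (a).

Taking $k=0$ in (a) and using (H2) gives (b). The component in (c) is determined by its restriction to $\bK_\lambda$. By (a), this restriction corresponds to the transpose of the component $\sA_\mu\otimes\sA_1\to\sA_\lambda$ of multiplication. Now apply \eqref{eq:pieri} with $r,s$ large.
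\end{proof}

\section{A resolution by standard modules}\label{sec:Q}

Let $\cQ$ be the quantum isomeric supercategory with parameter $\xi$ \cite{Sav22}. In the classical case it is the oriented Brauer--Clifford supercategory \cite{BCK19}. Its objects are words in $\up$ and $\dn$. Its morphisms are linear combinations of oriented tangle diagrams whose strands may carry odd tokens. Diagrams without tokens are invariant under regular isotopy, and a circle is zero with or without a token. We use the following results of these two papers.

\begin{itemize}
\item[(Q1)] $\up$ and $\dn$ are dual to each other on both sides, and every word is isomorphic to some $\up^a\dn^b$. One has $\End(\up^a)=H_a$. Rotation gives $\End(\dn^b)=H_b^{\mathrm{op}}$, with the strands numbered from the right.

\item[(Q2)] The morphism spaces are defined and free over $\mathfrak{o}$, and they reduce to the classical ones. The latter have bases given by oriented matchings with at most one token on each strand.

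\item[(Q3)] There is a monoidal superfunctor $\mathbb{V}_n$ with $\up\mapsto V_n$ and $\dn\mapsto V_n^*$ that extends the action of the $H_d$. In the classical case, for large $n$, it identifies a given morphism space with the corresponding space of $\fq_n$-homomorphisms.
\end{itemize}
We allow $V_0=0$ in (Q3), which is possible because circles vanish.

By (Q2), arbitrary lifts of the classical basis form a basis. We choose lifts of the form $u\circ p\circ v$, where $p$ runs through a basis of $H_a\otimes H_b^{\mathrm{op}}$, the diagram $v$ only contains caps, tokens and crossings, and $u$ only contains cups, tokens and crossings. Here one $v$, respectively one $u$, is fixed for each configuration of caps, respectively cups, with their tokens. Let $\mathcal{I}_m$ be the span of the morphisms that factor through words of length less than $m$. Induction on $m$ shows that $\mathcal{I}_m$ is spanned by the basis elements with $a+b<m$. In particular,
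$$\End(\up^a\dn^b)/\mathcal{I}_{a+b}=H_a\otimes H_b^{\mathrm{op}}.$$
The definitions below are the usual ones for such a triangular structure; compare \cite{SS,GRS}.

A \emph{module} is a superfunctor $\cN$ from $\cQ$ to finite-dimensional superspaces. Its value $\cN_{a,b}=\cN(\up^a\dn^b)$ is an $(H_a,H_b)$-superbimodule. For such a superbimodule $M$, the \emph{standard module} is
$$\Delta(M)=\big(\Hom(\up^a\dn^b,-)/\mathcal{I}_{a+b}\big)\otimes_{H_a\otimes H_b^{\mathrm{op}}}M.$$
A homomorphism $\Delta(M)\to\cN$ is the same as a superbimodule map $M\to\cN_{a,b}$ whose image is killed by all morphisms to shorter words. In particular, every nonzero module receives a nonzero map from a standard module.

Insertion of $k$ nested cups between $\up^a$ and $\dn^b$ gives maps $\cN_{a,b}\circ H_k\to\cN_{a+k,b+k}$. They make $\bigoplus\cN_{a,b}$ a right $\bA$-module, naturally in $\cN$. For a standard module this $\bA$-module is free:
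\begin{equation}\label{eq:free}
\Delta(M)_{a+k,b+k}=M\circ H_k.
\end{equation}
Indeed, the natural map from right to left is onto, and both sides have dimension
\begin{equation}\label{eq:dim}
\binom{a+k}{k}\binom{b+k}{k}2^kk!\,\dim M.
\end{equation}
The other spaces $\Delta(M)_{a',b'}$ are zero.

A \emph{label} is a pair $\lambda=(\mu,\mu')$ of strict partitions. Put $|\lambda|=|\mu|+|\mu'|$ and $\Delta(\lambda)=\Delta(\sD(\lambda))$. The module $\Delta(\lambda)$ has a unique simple quotient $\cL(\lambda)$, and every simple module arises in this way. For each $m$, any module has a finite filtration whose factors are simple or vanish on words of length at most $m$. So the composition multiplicities $[\cN:\cL(\nu)]$ are finite and additive in exact sequences. The factor $\cL(\lambda)$ occurs once in $\Delta(\lambda)$, and all other factors $\cL(\nu)$ have $|\nu|>|\lambda|$. We abbreviate the label $(\mu,\mu)$ to $\mu$ in $\Delta(\mu)$ and $\cL(\mu)$.

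The \emph{core} of $(\mu,\mu')$ is the formal sum $\sum_{j\in\mu}\epsilon_j-\sum_{j\in\mu'}\epsilon_j$.

\begin{lemma}\label{lem:blocks}
Every module decomposes naturally as a direct sum indexed by cores, and $\Delta(\lambda)$ lies in the summand indexed by the core of $\lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda_m$ be the finite-dimensional superalgebra of all morphisms between words of length at most $m$. Consider the classical case first, and take $n\geqslant m$ large. By (Q3), an even central element $\zeta\in\mathrm{U}(\fq_n)$ gives a central element of $\Lambda_m$. For $\lambda=(\mu,\mu')$ with $|\lambda|\leqslant m$, this element acts on $\sD(\lambda)$, and hence on $\Delta(\lambda)$, by a scalar.

To find the scalar, take highest weight vectors $v\in e_\mu V_n^{\otimes|\mu|}$ and $v'\in e_{\mu'}(V_n^*)^{\otimes|\mu'|}$. Then $v\otimes v'$ is a highest weight vector of weight
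$$(\mu_1,\mu_2,\ldots,0,\ldots,0,\ldots,-\mu'_2,-\mu'_1).$$
The vectors $v$ and $v'$ involve disjoint sets of indices $\pm i$. So every morphism to a shorter word kills $v\otimes v'$, and this vector generates a sum of copies of $\sD(\lambda)$ under $\End(\up^{|\mu|}\dn^{|\mu'|})$. The scalar is therefore the eigenvalue of $\zeta$ on $v\otimes v'$.

By Sergeev's theorem \cite{Ser83}, for each odd $k$ there is a central element that acts on highest weight vectors by the $k$-th power sum of the weight. The numbers $\sum\mu_i^k-\sum(\mu'_i)^k$, for odd $k$, determine the core. Hence, for each core $\gamma$, there is an even central idempotent of $\Lambda_m$ that acts on $\Delta(\lambda)$ as $1$ if $\lambda$ has core $\gamma$, and as $0$ otherwise.

In the quantum case, lift this idempotent to an even idempotent $e$ over $\mathfrak{o}$. By Nakayama's lemma, $e\Lambda_m(1-e)=(1-e)\Lambda_me=0$, so $e$ is central. Each $\Delta(\lambda)$ has a free $\mathfrak{o}$-form that reduces to the classical standard module, so $e$ acts on it by the same scalar $0$ or $1$. A central idempotent is determined by its action on simple modules. Thus these idempotents are compatible as $m$ grows.
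\end{proof}

We call these summands \emph{blocks}. Define exact functors on modules by
$$\mathsf{R}^{\up}\cN=\cN(\up\otimes-),\qquad\mathsf{R}^{\dn}\cN=\cN(\dn\otimes-).$$
They are biadjoint by (Q1).

\begin{lemma}\label{lem:res}
For an $(H_a,H_b)$-superbimodule $M$, there is an exact sequence
$$0\to\Delta(\Res M)\to\mathsf{R}^{\dn}\Delta(M)\to\Delta(\Ind M)\to0,$$
where $\Res$ restricts from $H_b$ to $H_{b-1}$ (and is zero if $b=0$) and $\Ind$ induces from $H_a$ to $H_{a+1}$. The same holds for $\mathsf{R}^{\up}$ with the two sides exchanged.
\end{lemma}

\begin{proof}
The module $\cN=\mathsf{R}^{\dn}\Delta(M)$ vanishes on words of length less than $a+b-1$. Passing the first strand under $\up^a$ identifies $\cN_{a,b-1}$ with $\Res M$. This gives a map $\Delta(\Res M)\to\cN$ whose cokernel vanishes on words of length less than $a+b+1$.

Placing a cup on the left gives a map $M\to\cN_{a+1,b}$, and its image generates $\cN$ by duality. Hence $\Delta(\Ind M)$ maps onto the cokernel. By \eqref{eq:dim} and Pascal's identity, the dimension of $\cN$ at each word is the sum of the dimensions of $\Delta(\Res M)$ and $\Delta(\Ind M)$. So the sequence is exact. The other case is symmetric.
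\end{proof}

\begin{proposition}\label{prop:BGG}
The complex \eqref{eq:univ} underlies an exact sequence of modules
$$\cdots\to\bigoplus_{|\mu|=2}\Delta(\mu)\to\bigoplus_{|\mu|=1}\Delta(\mu)\to\Delta(\varnothing)\to\cL(\varnothing)\to0,$$
where $\mu$ runs over strict partitions. The component $\Delta(\lambda)\to\Delta(\mu)$ is nonzero if and only if $\lambda=\mu+\square$.
\end{proposition}

\begin{proof}
By \eqref{eq:free} and Proposition~\ref{prop:dual}, we only have to lift each $\partial$ to a module map $\Delta(\bK_a)\to\Delta(\bK_{a-1})$. Suppose that $\partial(\bK_a\circ\bA)$ underlies a submodule $\mathcal{Z}\subset\Delta(\bK_{a-1})$. This holds for $a=1$, where $\mathcal{Z}$ is the kernel of $\mathbb{V}_0$ on $\Delta(\varnothing)=\Hom(\mathbf{1},-)$.

The submodule $\mathcal{Z}$ vanishes on words of length less than $2a$. So $\partial:\bK_a\to\mathcal{Z}_{a,a}$ extends to a module map $\Delta(\bK_a)\to\mathcal{Z}$. The underlying map of $\bA$-modules agrees with $\partial$ on generators, and therefore equals $\partial$. Its kernel is a submodule, which underlies $\partial(\bK_{a+1}\circ\bA)$ by exactness. The claim follows by induction.
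\end{proof}

We also need a family of homomorphisms in the other blocks.

\begin{lemma}\label{lem:wall}
If $1$ is a part of neither $\mu$ nor $\mu'$, there is a nonzero homomorphism
$$\Delta(\mu\cup\{1\},\mu'\cup\{1\})\to\Delta(\mu,\mu').$$
\end{lemma}

\begin{proof}
Put $M=\sD(\mu,\mu')$, $a=|\mu|$ and $b=|\mu'|$. The induction of $M$ by one strand on both sides is a sum of two copies of $M\circ H_1$. So, by (H3), the sub-superbimodule
$$U=e_{\mu\cup\{1\}}\,(M\circ H_1)\,e_{\mu'\cup\{1\}}\subset\Delta(M)_{a+1,b+1}$$
is nonzero. We must show that all morphisms to shorter words kill $U$. By (Q2), it suffices to treat the cap joining the two middle strands.

For $f\in\End(\up^{a+1})$ and $f'\in\End(\dn^{b+1})$, put
$$\beta(f,f')=\mathrm{cap}\circ(f\otimes f')\circ\mathrm{cup}\in\End(\up^a\dn^b),$$
with the cup and cap in the middle. We need $\beta(f,f')M=0$ whenever $f$ and $f'$ lie in the ideals generated by $e_{\mu\cup\{1\}}$ and $e_{\mu'\cup\{1\}}$, respectively.

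The double coset decomposition of the Hecke algebra and the relation $c_{a+1}g_a=g_ac_a$ give
$$H_{a+1}=(H_a\otimes H_1)+H_a\,g_a^{\pm1}H_a$$
for either choice of sign. The second term is absent if $a=0$. Write $f=f_0+f_1$ and $f'=f'_0+f'_1$ accordingly. The middle of each term of $\beta(f_1,f'_1)$ consists of a cap and a cup that cross twice and carry no tokens. Choose the two signs so that the cap lies above the cup at both crossings. The cap and cup can then be pulled apart, so $\beta(f_1,f_1')\in\mathcal{I}_{a+b}$. Also $\beta(f_0,f'_0)=0$, since each term contains a circle. Hence $\beta(f,f')$ acts on $M$ as
$$\beta(f,f'_0)+\beta(f_0,f').$$

The first summand is a sum of terms $\tilde f\otimes f''$. Here $\tilde f\in H_a$ is obtained from $f$ by closing the last strand, possibly with a token. Take $n=\ell(\mu)$. By (H1), $\mathbb{V}_n(f)=0$. Since $\mathbb{V}_n$ is monoidal, $\mathbb{V}_n(\tilde f)=0$. But $\mathbb{V}_n$ is injective on $H_ae_\mu$, so $\tilde fe_\mu=0$. Thus the first summand kills $M$. The second does too, by the same argument with $n=\ell(\mu')$.
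\end{proof}

\section{Decomposition numbers}\label{sec:dec}

We draw a label $(\mu,\mu')$ on the sites $1,2,3,\ldots$, ordered from left to right. The site $j$ carries $\times$ if it belongs to both partitions, $>$ if it belongs only to $\mu$, $<$ if it belongs only to $\mu'$, and $\circ$ otherwise. The core records the positions of the \emph{core symbols} $>$ and $<$. The other sites are called \emph{free}.

\begin{definition}
The \emph{arcs} of a label $\nu$ are obtained as follows. Join a $\circ$ to a $\times$ on its right by a \emph{cap} whenever neither has been joined yet and all free sites between them have been. Repeat this as long as possible, and attach a \emph{ray} to each remaining $\times$. For a set $B$ of arcs, $\nu^B$ is obtained from $\nu$ by interchanging $\circ$ and $\times$ at every endpoint of every arc in $B$.
\end{definition}

For example, $\mu=\mu'=(4,3,1)$ is drawn as ${\times}{\circ}{\times}{\times}{\circ}{\circ}\cdots$. It has rays at $1$ and $4$, and a cap from $2$ to $3$.

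Put $\epsilon_0=0$. For $c\geqslant0$, let $F_c$ be the component of $\mathsf{R}^{\dn}$ that adds $\epsilon_{c+1}-\epsilon_c$ to the core. Let $E_c$ be the component of $\mathsf{R}^{\up}$ that subtracts it. These functors are exact and biadjoint. By Lemma~\ref{lem:res}, the standard factors of $F_c\Delta(\mu,\mu')$ are obtained by adding a box of content $c$ to $\mu$ or removing one from $\mu'$. For $E_c$, the roles of $\mu$ and $\mu'$ are exchanged.

We use the following functors $G$ between blocks. In each case $\lambda$ denotes a label of the target block, and $\lambda^\pm$ are labels of the source block.

\begin{itemize}
\item A \emph{shift} is a functor $E_c$ or $F_c$, $c\geqslant1$, that moves a core symbol to an adjacent free site. Then $\lambda^+$ is obtained from $\lambda$ by exchanging the symbols at $c$ and $c+1$. There is no $\lambda^-$.

\item A \emph{contraction at} $c\geqslant1$ is $F_c$ on a block where $c$ and $c+1$ are free. Then $\lambda$ reads ${<}{>}$ at these sites. We obtain $\lambda^+$ and $\lambda^-$ by replacing this pair with ${\circ}{\times}$ and ${\times}{\circ}$, respectively.

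\item A \emph{contraction at} $0$ is $F_0$ or $E_0$ on a block where the site $1$ is free. Then $\lambda$ has a core symbol at $1$. We obtain $\lambda^+$ and $\lambda^-$ by replacing it with $\times$ and $\circ$, respectively.
\end{itemize}

By Lemma~\ref{lem:res} and (H3), there is $\kappa\in\{1,2\}$, depending only on $G$, such that
\begin{equation}\label{eq:GDelta}
G\Delta(\lambda^\pm)\text{ is a sum of $\kappa$ copies of }\Delta(\lambda).
\end{equation}
Here we use that the parity of $\ell(\mu)+\ell(\mu')$ is constant on a block. The functor $G$ kills all other standard modules of the source block. If $G^*$ is its adjoint, then $G^*\Delta(\lambda)$ is filtered by copies of the $\Delta(\lambda^\pm)$.

\begin{proposition}\label{prop:trans}
Let $G$ be a shift or a contraction. For each module $\cN$ of the source block and each label $\nu$ of the target block,
$$[G\cN:\cL(\nu)]=\kappa\,[\cN:\cL(\nu^+)].$$
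\end{proposition}

\begin{proof}
The functor $G$ kills the simple modules that are not of the form $\cL(\lambda^\pm)$. The module $G\cL(\lambda^\pm)$ is a quotient of a sum of copies of $\Delta(\lambda)$. For $\eta\neq\lambda$,
$$\Hom(\Delta(\eta),G\cL(\lambda^\pm))=\Hom(G^*\Delta(\eta),\cL(\lambda^\pm))=0.$$
The image of the radical of a copy of $\Delta(\lambda)$ vanishes on words of length $|\lambda|$. If it were nonzero, it would receive a nonzero map from such a $\Delta(\eta)$. Hence $G\cL(\lambda^\pm)$ is a sum of copies of $\cL(\lambda)$, say $k^\pm$ of them.

Counting $\cL(\lambda)$ in \eqref{eq:GDelta} gives $k^+=\kappa$. For a contraction it also gives
$$k^-+\kappa\,[\Delta(\lambda^-):\cL(\lambda^+)]=\kappa.$$
This proves the proposition for shifts. For contractions it remains to show that $k^-=0$, that is,
\begin{equation}\label{eq:nonzero}
[\Delta(\lambda^-):\cL(\lambda^+)]\neq0.
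\end{equation}
For contractions at $0$, this follows from Lemma~\ref{lem:wall}.

The cases proved so far give $[\Delta(\eta^+):\cL(\nu^+)]=[\Delta(\eta):\cL(\nu)]$ for shifts and for contractions at $0$. So a decomposition number is unchanged if, in both labels, we shift the leftmost core symbol to the site $1$ and replace it with $\times$. Now consider \eqref{eq:nonzero} for a contraction at $c\geqslant1$, and repeat this operation until no core symbol remains. The two resulting labels differ only at two adjacent sites, where they read ${\times}{\circ}$ and ${\circ}{\times}$. Proposition~\ref{prop:BGG} gives a nonzero map between their standard modules, and \eqref{eq:nonzero} follows.
\end{proof}

\begin{theorem}\label{thm:dec}
For all labels $\lambda$ and $\nu$,
$$[\Delta(\lambda):\cL(\nu)]=\begin{cases}1,&\text{if $\lambda=\nu^B$ for a set $B$ of arcs of $\nu$},\\0,&\text{otherwise}.\end{cases}$$
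\end{theorem}

\begin{proof}
By Lemma~\ref{lem:blocks}, we may assume that $\lambda$ and $\nu$ have the same core. We use induction on the number of symbols $\times$ in $\nu$. If there are none, $\nu$ is the unique smallest label in its block, and the multiplicity is $\delta_{\lambda\nu}$.

Otherwise, consider the leftmost $\times$ of $\nu$. Shifts preserve both sides of the formula, so we may assume that no core symbol lies to its left. Then this $\times$ carries either a ray at $1$ or a cap joining it to the preceding site. Thus $\nu=\eta^+$ for a contraction $G$, and the arcs of $\eta$ are the other arcs of $\nu$. By Proposition~\ref{prop:trans} and \eqref{eq:GDelta}, the multiplicity is $[\Delta(\rho):\cL(\eta)]$ if $\lambda=\rho^+$ or $\lambda=\rho^-$. It is zero if $\lambda$ has neither form. The induction hypothesis completes the proof.
\end{proof}

\begin{remark}
The superalgebra $\End(\up^a\dn^b)$ is the quantum walled Brauer--Clifford superalgebra of \cite{BGJKW16}; see \cite{Sav22}. Its simple supermodules are the nonzero spaces $\cL(\nu)_{a,b}$. Theorem~\ref{thm:dec} gives their multiplicities in its standard supermodules $\Delta(\lambda)_{a,b}$.
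\end{remark}

We next examine the effect of homomorphisms on composition factors.

\begin{lemma}\label{lem:ker}
Let $G$ be a contraction, and let $\phi:\Delta(\lambda^+)\to\Delta(\lambda^-)$ be a nonzero homogeneous homomorphism. Then $[\ker\phi:\cL(\nu^+)]=0$ for every label $\nu$ of the target block.
\end{lemma}

\begin{proof}
Since $\sD(\lambda^+)$ is simple and generates $\Delta(\lambda^+)$, the map $\phi$ is injective on words of length $|\lambda^+|=|\lambda|+1$. So $G\phi$ is injective on words of length $|\lambda|$. By \eqref{eq:GDelta}, its source and target are generated in this length and have equal dimensions at every word. Hence $G\phi$ is an isomorphism, and $G(\ker\phi)=0$. Now apply Proposition~\ref{prop:trans}.
\end{proof}

\begin{lemma}\label{lem:rays}
Let $\lambda,\lambda',\nu$ be labels in one block. Suppose that $\lambda$ and $\lambda'$ differ only at two consecutive free sites, where they read ${\circ}{\times}$ and ${\times}{\circ}$, respectively. Suppose that $\nu$ has rays at both sites. If $\cN$ is both a quotient of a finite sum of copies of $\Delta(\lambda)$ and a submodule of a finite sum of copies of $\Delta(\lambda')$, then $[\cN:\cL(\nu)]=0$.
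\end{lemma}

\begin{proof}
We use induction on the number of symbols $\times$ in $\nu$. By Theorem~\ref{thm:dec}, we may assume that each of $\lambda,\lambda'$ has the form $\nu^B$. After applying shifts, we may assume that all core symbols lie to the right of the two sites.

Suppose that the leftmost $\times$ of $\nu$ lies to the left of both sites. Apply the contraction $G$ that removes its arc, as in the proof of Theorem~\ref{thm:dec}. By \eqref{eq:GDelta}, the module $G\cN$ satisfies the hypotheses for the contracted labels. The claim follows from the induction hypothesis and Proposition~\ref{prop:trans}.

Otherwise, the leftmost $\times$ of $\nu$ is at the first of the two sites. Since it carries a ray, the sites are $1$ and $2$. So $\lambda={\circ}{\times}\rho$ and $\lambda'={\times}{\circ}\rho$ for some sequence of symbols $\rho$. Lemma~\ref{lem:wall} gives a nonzero map
$$\theta:\Delta({\times}{\circ}\rho)\to\Delta({\circ}{\circ}\rho).$$
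The label $\lambda$ has a cap from $1$ to $2$, so $\cL(\lambda)$ does not occur in $\Delta({\circ}{\circ}\rho)$, by Theorem~\ref{thm:dec}. Thus every map $\Delta(\lambda)\to\Delta({\circ}{\circ}\rho)$ is zero. It follows that $\cN$ lies in a sum of copies of $\ker\theta$. Since $\nu$ has $\times$ at $1$, Lemma~\ref{lem:ker} gives $[\ker\theta:\cL(\nu)]=0$.
\end{proof}

Call an arc \emph{short} if it is a ray at $1$ or a cap joining adjacent sites, and \emph{long} otherwise. In the block with zero core, the labels are single strict partitions, and reversing a short arc removes one box.

\begin{proposition}\label{prop:rank}
Let $\lambda=\mu+\square$ and $\nu$ be strict partitions, and let $\phi:\Delta(\lambda)\to\Delta(\mu)$ be the map in Proposition~\ref{prop:BGG}. Then $[\im\phi:\cL(\nu)]=1$ if $\lambda=\nu^B$ and $\mu=\nu^{B\cup\{j\}}$ for a set of arcs $B$ and a short arc $j\notin B$. Otherwise, $[\im\phi:\cL(\nu)]=0$.
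\end{proposition}

\begin{proof}
By Theorem~\ref{thm:dec}, the multiplicity is zero unless $\lambda=\nu^B$ and $\mu=\nu^{B'}$ for some $B,B'$. In that case, the endpoints of the arcs in the symmetric difference of $B$ and $B'$ are the sites where $\lambda$ and $\mu$ differ. These sites are either $\{1\}$ or $\{c,c+1\}$. So the symmetric difference consists either of one short arc or of two rays at adjacent sites. The multiplicity is $1$ in the first case by Lemma~\ref{lem:ker}, and $0$ in the second by Lemma~\ref{lem:rays}.
\end{proof}

\section{The second fundamental theorem and the higher syzygies}\label{sec:SFT}

We recall the results of \cite{CW22} that we need. The superalgebra $\mathcal{O}_{r,s}$ is a braided tensor product of $\sA_{r,n}$ with the dual quantum coordinate superalgebra $\bar{\sA}_{s,n}$. Its $\Uq(\fq_n)$-invariants are generated by the elements
$$x_{i\alpha}=\sum_{p\in I_{n|n}}t_{ip}\otimes\bar t_{\alpha p},\qquad1\leqslant i\leqslant r,\quad\alpha\in I_{s|s}.$$
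The matrix $X=\sum E_{i\alpha}\otimes x_{i\alpha}$ satisfies
\begin{equation}\label{eq:XX}
R^{12}X^1X^2=X^2X^1S^{21},\qquad R=\sum_{i,j=1}^rq^{\delta_{ij}}E_{ii}\otimes E_{jj}+\xi\sum_{1\leqslant i<j\leqslant r}E_{ji}\otimes E_{ij}.
\end{equation}
The invariants form a $\Uq(\fq_s)^{\mathrm{cop}}$-supermodule superalgebra. Each row of $X$ transforms like a row of $T$, up to a rescaling of the generators of $\Uq(\fq_s)$ given by conjugation with a group-like element. As a $\Uq(\fq_s)$-supermodule,
\begin{equation}\label{eq:invdec}
(\mathcal{O}_{r,s})^{\Uq(\fq_n)}\cong\bigoplus_{\ell(\lambda)\leqslant n}\sA_\lambda.
\end{equation}

Let $\sP_{r,s}$ be the superalgebra with generators $X_{i\alpha}$, of degree $1$ and of the same parities and weights as the $t_{i\alpha}$, subject only to \eqref{eq:XX}. For $q=1$ it is free supercommutative. Put
$$I_n=\bigoplus_{\ell(\lambda)>n}\sA_\lambda\subset\sA,\qquad\delta_k=(k,k-1,\ldots,1).$$

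\begin{theorem}[SFT for $\Uq(\fq_n)$]\label{thm:SFT}
The assignment $t_{i\alpha}\mapsto X_{r+1-i,\alpha}$, $1\leqslant i\leqslant r$, defines an isomorphism $\sA^{\mathrm{op}}\to\sP_{r,s}$. It carries $I_n$ onto the kernel of the surjection
$$\sP_{r,s}\to(\mathcal{O}_{r,s})^{\Uq(\fq_n)},\qquad X_{i\alpha}\mapsto x_{i\alpha}.$$
This kernel is zero if $n\geqslant\min(r,s)$. Otherwise it is generated by the image of $\sA_{\delta_{n+1}}$, in degree $\binom{n+2}{2}$.
\end{theorem}

\begin{proof}
By \cite[Lemma~3.2]{CW22}, $\sA$ is presented by the relation $R^{12}T_+^1T_+^2=T_+^2T_+^1S^{12}$, where $T_+$ consists of the rows of $T$ with positive index. Passing to the opposite superalgebra and exchanging the two matrix factors gives $R^{21}T_+^1T_+^2=T_+^2T_+^1S^{21}$. Reversing the order of the rows changes $R^{21}$ into $R^{12}$. This proves the first claim.

We obtain a surjection from $\sA^{\mathrm{op}}$ onto the invariants. Both are $\Uq(\fq_s)^{\mathrm{cop}}$-supermodule superalgebras. After the rescaling mentioned above, the map is equivariant on generators, and hence everywhere. The $\sA_\lambda$ are the isotypic components of its source, and they are finite-dimensional. By \eqref{eq:invdec}, the map kills $\sA_\lambda$ for $\ell(\lambda)>n$ and is injective on the other components. So its kernel is $I_n$.

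A strict partition has length greater than $n$ exactly when it contains $\delta_{n+1}$. The last claim therefore follows from \eqref{eq:pieri}.
\end{proof}

A free resolution of the invariants as a left $\sP_{r,s}$-module is thus the same as a free resolution of the right $\sA$-module $\sA/I_n$. We compute the syzygies for a larger class of ideals. Let $\cX\subset\mathrm{SP}$ be closed under adding boxes, and put
$$I_\cX=\bigoplus_{\lambda\in\cX}\sA_\lambda.$$
By the Howe duality and \eqref{eq:pieri}, these are exactly the $\Uq(\fq_r)\otimes\Uq(\fq_s)$-stable superideals of $\sA$. In the classical case this classification is due to \cite{NSS}.

For $\nu\in\mathrm{SP}$, put $\chi_\nu=\sum_d\ch\Gamma_{s,r}(\cL(\nu)_{d,d})$. This series has nonnegative coefficients and begins in degree $|\nu|$. By \eqref{eq:free} and Theorem~\ref{thm:dec},
\begin{equation}\label{eq:chi}
\Omega\,\omega_\mu=\sum_{\nu:\ \mu=\nu^B\text{ for some }B}\chi_\nu.
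\end{equation}
In each degree this is a finite unitriangular system, so it determines the $\chi_\nu$. For a set $B$ of long arcs of $\nu$, define the simplicial complex
$$\Sigma_{\nu,B}=\big\{\text{sets $C$ of short arcs of $\nu$ such that }\nu^{B\cup C}\in\cX\big\}.$$
As usual, the complex with no faces has zero reduced cohomology, and $\widetilde{H}^{-1}(\{\varnothing\};\kk)=\kk$.

\begin{theorem}\label{thm:ideals}
For every $\cX$ as above,
$$\sum_{i,d}w^{d-i}\ch\Tor_i^{\sA}(I_\cX,\kk)_d=\sum_{\nu\in\mathrm{SP}}\ \sum_{B}\ \sum_{k\geqslant0}w^{|\nu^B|-k}\dim\widetilde{H}^{k-1}(\Sigma_{\nu,B};\kk)\ \chi_\nu,$$
where $B$ runs over the sets of long arcs of $\nu$, and $|\nu^B|$ is the size of the strict partition $\nu^B$. In particular, these characters are the same in the quantum and classical cases.
\end{theorem}

\begin{proof}
Let $\mathcal{C}$ be the complex of Proposition~\ref{prop:BGG} without its last term $\cL(\varnothing)$. The summands $\Delta(\mu)$ with $\mu\notin\cX$ form a subcomplex. Let $\mathcal{C}_\cX$ be the quotient. By Proposition~\ref{prop:dual}(a),
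\begin{equation}\label{eq:TorH}
\big(\Tor_i^{\sA}(I_\cX,\kk)_d\big)^*\cong\Gamma_{s,r}\big(\mathrm{H}_{d-i}(\mathcal{C}_\cX)_{d,d}\big).
\end{equation}
So it suffices to find the multiplicity of each $\cL(\nu)$ in $\mathrm{H}_a(\mathcal{C}_\cX)$.

Let $W=\up^{|\nu|}\dn^{|\nu|}$. By (H1) and (H2), $\End(W)$ acts on $\cL(\nu)(W)=\sD(\nu,\nu)$ as a full matrix superalgebra. Choose an even idempotent $e\in\End(W)$ that has rank one on this simple supermodule and kills the others. Then $\cN\mapsto e\cN(W)$ is exact, and $\dim e\cN(W)=[\cN:\cL(\nu)]$.

By Theorem~\ref{thm:dec}, the complex $e\mathcal{C}(W)$ has a basis $u_{B,C}$, where $B$ is a set of long arcs and $C$ is a set of short arcs. The vector $u_{B,C}$ comes from $\Delta(\nu^{B\cup C})$ and has homological degree $|\nu^B|-|C|$. By Proposition~\ref{prop:rank}, the differential is a sum $\sum_j\partial_j$ over the short arcs. Here $\partial_ju_{B,C}$ is a nonzero multiple of $u_{B,C\cup\{j\}}$ if $j\notin C$, and is zero otherwise.

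Since the differential squares to zero, the $\partial_j$ anticommute. Order the short arcs, and replace $u_{B,C}$ by $\partial_{j_1}\cdots\partial_{j_k}u_{B,\varnothing}$ for $C=\{j_1<\cdots<j_k\}$. For fixed $B$, these vectors span the augmented cochain complex of the simplex on the short arcs. Passing to $\mathcal{C}_\cX$ kills the vectors with $C\notin\Sigma_{\nu,B}$. Hence
$$[\mathrm{H}_a(\mathcal{C}_\cX):\cL(\nu)]=\sum_B\dim\widetilde{H}^{|\nu^B|-a-1}(\Sigma_{\nu,B};\kk).$$
Together with \eqref{eq:TorH}, this proves the formula.
\end{proof}

Only staircases will contribute to the syzygies of $I_n$, and their characters have a closed form.

\begin{lemma}\label{lem:stair}
For $k\geqslant0$, one has $\chi_{\delta_k}=\sum_{\ell(\lambda)=k}\omega_\lambda$.
\end{lemma}

\begin{proof}
The empty partition has the form $\nu^B$ exactly when $\nu$ has no caps, that is, when $\nu$ is a staircase. By Theorem~\ref{thm:dec}, the composition factors of $\Delta(\varnothing)=\Hom(\mathbf{1},-)$ are therefore the $\cL(\delta_k)$, each occurring once.

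Let $\mathcal{J}_k\subset\Delta(\varnothing)$ be the kernel of $\mathbb{V}_k$, and put $\mathcal{J}_{-1}=\Delta(\varnothing)$. By (H1), these submodules are nested, and
$$(\mathcal{J}_{k-1}/\mathcal{J}_k)_{d,d}=\bigoplus_{|\lambda|=d,\ \ell(\lambda)=k}H_de_\lambda.$$
The lowest nonzero term is $\sD(\delta_k,\delta_k)$. So $\cL(\delta_k)$ occurs in $\mathcal{J}_{k-1}/\mathcal{J}_k$ for every $k$. This accounts for all composition factors of $\Delta(\varnothing)$. Hence $\mathcal{J}_{k-1}/\mathcal{J}_k=\cL(\delta_k)$, and the formula follows.
\end{proof}

We can now prove the main result.

\begin{theorem}[Higher syzygies for $\Uq(\fq_n)$]\label{thm:main}
Let
$$\cdots\to\sP_{r,s}\otimes W_2\to\sP_{r,s}\otimes W_1\to\sP_{r,s}\to(\mathcal{O}_{r,s})^{\Uq(\fq_n)}\to0$$
be the minimal free resolution, graded by weights. For every $i\geqslant1$,
$$\ch W_i=\sum_{\substack{\lambda\in\mathrm{SP}\\ n<\ell(\lambda)\leqslant\min(r,s)}}m_i(\lambda)\,2^{-\ell(\lambda)}Q_\lambda(y)Q_\lambda(z),$$
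where $m_i(\lambda)$ is the number of partitions of $|\lambda|-\binom{n+2}{2}-i+1$ with at most $n$ parts, each at most $\ell(\lambda)-n-1$. The same formula holds for the $\fq_n$-invariants of $\mathrm{Sym}(V^{\oplus r}\oplus V^{*\oplus s})$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:SFT}, $W_i$ has the character of $\Tor_{i-1}^{\sA}(I_n,\kk)$ with the variables $y_1,\ldots,y_r$ reversed. The reversal has no effect on symmetric functions. In the classical case, the corresponding identification of the invariants with $\sA/I_n$ is known \cite{Ser01,LS}.

Apply Theorem~\ref{thm:ideals} to $\cX=\{\lambda:\ell(\lambda)>n\}$. If $\nu$ has a cap, then it has a short cap, and reversing that cap does not change the length. So $\Sigma_{\nu,B}$ is a cone or has no faces, and it contributes nothing. The empty partition also contributes nothing.

It remains to consider $\nu=\delta_k$ with $k\geqslant1$. Its arcs are the rays at $1,\ldots,k$, and only the first is short. The complex $\Sigma_{\nu,B}$ has nonzero reduced cohomology exactly when it equals $\{\varnothing\}$, that is, when $\ell(\nu^B)=n+1$. In that case $\nu^B$ is the union of $\{1\}$ and an arbitrary $n$-element subset of $\{2,\ldots,k\}$. Summing $w^{|\nu^B|}$ over these subsets and using Lemma~\ref{lem:stair}, we obtain
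\begin{equation}\label{eq:final}
\sum_{j,d}w^{d-j}\ch\Tor_j^{\sA}(I_n,\kk)_d=w^{\binom{n+2}{2}}\sum_{\ell(\lambda)>n}\genfrac{[}{]}{0pt}{}{\ell(\lambda)-1}{n}_w\,\omega_\lambda.
\end{equation}
The Gaussian polynomial in \eqref{eq:final} is the generating function of the partitions in an $n\times(\ell(\lambda)-n-1)$ rectangle. Taking $d=|\lambda|$ and $j=i-1$ gives the stated multiplicities.
\end{proof}

\begin{corollary}
Let $m=\min(r,s)>n\geqslant1$. The ideal of relations $I_n$ has infinite projective dimension, and its regularity is
$$\max\big\{d-j:\Tor_j^{\sA}(I_n,\kk)_d\neq0\big\}=\binom{n+2}{2}+n(m-n-1).$$
It has a linear resolution if and only if $m=n+1$.
\end{corollary}

\begin{proof}
In \eqref{eq:final}, the term $\omega_\lambda$ is nonzero exactly when $\ell(\lambda)\leqslant m$, and the Gaussian polynomial has degree $n(\ell(\lambda)-n-1)$. The sizes $|\lambda|$ that occur are unbounded.
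\end{proof}

\begin{remark}
Each $\Tor_j^{\sA}(I_\cX,\kk)_d$ is a subquotient of the completely reducible $\Uq(\fq_r)\otimes\Uq(\fq_s)$-supermodule $\sA_1^{\otimes d}$. So the characters above determine its irreducible summands up to parity shift. For example, let $n=1$ and $r,s\geqslant3$. The partitions occurring in the first four terms are
\begin{align*}
W_1&:\ (2,1),& W_3&:\ (4,1),\ (3,2),\ (3,2,1),\\
W_2&:\ (3,1),& W_4&:\ (5,1),\ (4,2),\ (3,2,1),\ (4,2,1).
\end{align*}
The two occurrences of $(3,2,1)$ cancel in the Euler characteristic. They remain in the minimal resolution because of Lemma~\ref{lem:rays}.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AW97} K. Akin and J. Weyman, Minimal free resolutions of determinantal ideals and irreducible representations of the Lie superalgebra $\mathfrak{gl}(m|n)$, \textit{J. Algebra} 197 (1997), 559--583.

\bibitem{BGJKW16} G. Benkart, N. Guay, J. H. Jung, S.-J. Kang and S. Wilcox, Quantum walled Brauer--Clifford superalgebras, \textit{J. Algebra} 454 (2016); arXiv:1404.0443.

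\bibitem{Bru04} J. Brundan, Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak{q}(n)$, \textit{Adv. Math.} 182 (2004), 28--77.

\bibitem{BCK19} J. Brundan, J. Comes and J. R. Kujawa, A basis theorem for the degenerate affine oriented Brauer--Clifford supercategory, \textit{Canad. J. Math.} 71 (2019); arXiv:1706.09999.

\bibitem{BS12} J. Brundan and C. Stroppel, Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup, \textit{J. Eur. Math. Soc.} 14 (2012), 373--419.

\bibitem{CW20} Z. Chang and Y. Wang, Howe duality for quantum queer superalgebras, \textit{J. Algebra} 547 (2020), 358--378.

\bibitem{CW22} Z. Chang and Y. Wang, The first fundamental theorem of invariant theory for the quantum queer superalgebra, arXiv:2209.00811.

\bibitem{CW23} Z. Chang and Y. Wang, Braided tensor products and polynomial invariants for the quantum queer superalgebra, arXiv:2308.13132.

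\bibitem{ChW12} S.-J. Cheng and W. Wang, \textit{Dualities and Representations of Lie Superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem{CD11} A. Cox and M. De Visscher, Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra, \textit{J. Algebra} 340 (2011); arXiv:1009.4064.

\bibitem{GRS} M. Gao, H. Rui and L. Song, Representations of weakly triangular categories, arXiv:2012.02945.

\bibitem{Huang} H. Huang, Syzygies of determinantal thickenings, arXiv:2008.02690.

\bibitem{Las78} A. Lascoux, Syzygies des vari\'et\'es d\'eterminantales, \textit{Adv. Math.} 30 (1978), 202--237.

\bibitem{LS} R. P. Laudone and A. Snowden, Equivariant prime ideals for infinite dimensional supergroups, arXiv:2103.03152.

\bibitem{LZZ11} G. I. Lehrer, H. Zhang and R. B. Zhang, A quantum analogue of the first fundamental theorem of classical invariant theory, \textit{Comm. Math. Phys.} 301 (2011), 131--174.

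\bibitem{MR22} S. Murai and C. Raicu, An equivariant Hochster's formula for $\mathfrak{S}_n$-invariant monomial ideals, \textit{J. Lond. Math. Soc.} 105 (2022).

\bibitem{NSS} R. Nagpal, S. V Sam and A. Snowden, On the geometry and representation theory of isomeric matrices, arXiv:2101.10422.

\bibitem{Ols92} G. I. Olshanski, Quantized universal enveloping superalgebra of type $Q$ and a super-extension of the Hecke algebra, \textit{Lett. Math. Phys.} 24 (1992), 93--102.

\bibitem{PS97} I. Penkov and V. Serganova, Characters of irreducible $G$-modules and cohomology of $G/P$ for the Lie supergroup $G=Q(N)$, \textit{J. Math. Sci.} 84 (1997), 1382--1412.

\bibitem{PP05} A. Polishchuk and L. Positselski, \textit{Quadratic Algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem{RW17} C. Raicu and J. Weyman, The syzygies of some thickenings of determinantal varieties, \textit{Proc. Amer. Math. Soc.} 145 (2017); arXiv:1411.0151.

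\bibitem{RW19} C. Raicu and J. Weyman, Syzygies of determinantal thickenings and representations of the general linear Lie superalgebra, arXiv:1808.05649.

\bibitem{Sam14} S. V Sam, Derived supersymmetries of determinantal varieties, \textit{J. Commut. Algebra} 6 (2014), 261--286.

\bibitem{SS} S. V Sam and A. Snowden, The representation theory of Brauer categories I: triangular categories, arXiv:2006.04328.

\bibitem{Sav22} A. Savage, The quantum isomeric supercategory, arXiv:2207.03254.

\bibitem{Ser83} A. N. Sergeev, The centre of enveloping algebra for Lie superalgebra $Q(n,\mathbb{C})$, \textit{Lett. Math. Phys.} 7 (1983), 177--179.

\bibitem{Ser01} A. N. Sergeev, An analog of the classical invariant theory for Lie superalgebras I, II, \textit{Michigan Math. J.} 49 (2001), 113--146, 147--168.

\bibitem{Zhang20} Y. Zhang, The first and second fundamental theorems of invariant theory for the quantum general linear supergroup, arXiv:1703.01848.

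\bibitem{Zhou} F. Zhou, BGG resolutions, Koszulity, and stratifications, Part I: the nilBrauer algebra, arXiv:2402.06890.

\end{thebibliography}

\end{document}
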